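\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Volume ratios for polynomials with bounded roots]{A short proof of the volume ratio formul\ae{} for polynomials with bounded roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v_d^{(s)}$ be the volume of the set of monic real polynomials of degree $d$ whose roots lie in the open unit disk and include exactly $s$ nonreal conjugate pairs. Akiyama and Peth\H{o} conjectured that $v_d^{(s)}/v_d^{(0)}$ is always an integer. Kirschenhofer and Thuswaldner proved this by finding explicit formul\ae{} for these ratios. We give a short, self-contained proof of their theorem in the form
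\[
\sum_{s}\frac{v_d^{(s)}}{v_d^{(0)}}\,t^s=\det\big((1-t)I+tA\big),
\qquad
A=\left(\binom{d+2j}{2j+2k}\binom{2j+2k-1}{2j-1}\right)_{1\le j,k\le\lfloor d/2\rfloor},
\]
and we also obtain the closed form in the totally complex case. Even and odd degrees are treated together. The main tools are the binomial theorem in an exterior algebra and one partial fraction expansion.
\end{abstract}

\maketitle

\section{Introduction}

The study of polynomials with all roots inside the unit circle goes back to Schur~\cite{Schur} and Cohn~\cite{Cohn}. For real coefficients and degree $d\ge1$ these polynomials are parametrized by the \emph{Schur-Cohn region}
\[
\mathcal{E}_d:=\{(a_1,\ldots,a_d)\in\R^d \;:\; X^d+a_1X^{d-1}+\cdots+a_d \text{ has no root of modulus}\ge1\},
\]
whose volume $v_d$ was determined by Fam~\cite{Fam}.

Akiyama and Peth\H{o}~\cite{AP} refined this problem by prescribing the signature. For $0\le s\le d/2$ let $\mathcal{E}_d^{(s)}$ be the part of $\mathcal{E}_d$ where the polynomial has exactly $2s$ nonreal roots, and let $v_d^{(s)}$ be its Lebesgue measure. They showed that these volumes are rational, evaluated $v_d^{(0)}$ by Selberg's integral, and proposed two conjectures.

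\begin{conjecture}[{\cite[Conjecture~5.1]{AP}}]\label{con:int}
Whenever $0\le s\le d/2$, we have $v_d^{(s)}/v_d^{(0)}\in\mathbb{Z}$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture~5.2]{AP}}]\label{con:cx}
Whenever $n\ge1$, we have $v_{2n}^{(n)}/v_{2n}^{(0)}=2^{2n(n-1)}\binom{2n}{n}$.
\end{conjecture}

Both are now theorems. Kirschenhofer and Weitzer~\cite{KW} settled the case $s=1$ of Conjecture~\ref{con:int}, and Calegari and Huang~\cite[Theorem~1.1]{CH} proved Conjecture~\ref{con:cx}. Kirschenhofer and Thuswaldner~\cite{KT} proved both conjectures in full and gave three explicit formul\ae{} for every ratio $v_d^{(s)}/v_d^{(0)}$. Theirs is the only proof of Conjecture~\ref{con:int} known to us. It expands the volume into minors and splits the real roots according to their signs. The pieces are recombined by a convolution identity for multivariate rational functions, which is proved by a recurrence. Finally, a Cauchy determinant is evaluated for every subset of indices, once for even and once for odd degree.

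The purpose of this note is to prove the same results (Theorems~\ref{thm:cx} and~\ref{thm:main} below) without these steps. We work throughout with the generating polynomial
\[
F_d(t):=\sum_{0\le s\le d/2}v_d^{(s)}t^s
\]
and write it as a single determinant whose rows depend linearly on $t$. One partial fraction expansion then expresses these rows through the rows at $t=0$. Thus $F_d(0)=v_d^{(0)}$ splits off as a factor and never has to be computed. The remaining factor is $\det((1-t)I+tA)$, with the integer matrix $A$ displayed in the abstract.

The techniques have predecessors. Lemma~\ref{lem:real} is a form of de Bruijn's formula~\cite{dB}, and we prove it by the classical integration over alternate variables (see~\cite{Mehta}). For the use of anticommuting variables in such integrals see~\cite{LT}. The closest precedent for Section~\ref{sec:vol} is the work of Sinclair~\cite{Sinclair}, who wrote integrals over monic real polynomials as Pfaffians. Our $\alpha$ and $\beta$ are his two skew-symmetric forms, specialized to the unit disk, and the passage from a Pfaffian to a determinant by parity is familiar in that setting. Determinantal generating functions for the number of real eigenvalues of a random matrix appear in~\cite{AK}. Lemma~\ref{lem:pf} adapts the interpolation method for inverting Cauchy matrices (see~\cite{Schechter}). Our contribution is to combine these ideas into a direct proof, and no result of the papers just mentioned is assumed.

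Section~\ref{sec:prep} fixes the notation and contains three short lemmas. The determinant for $F_d(t)$ is derived in Section~\ref{sec:vol}. Comparing its extreme coefficients gives the totally complex case in Section~\ref{sec:cx}. In Section~\ref{sec:ratio}, which does not depend on Section~\ref{sec:cx}, we prove the main theorem and read off some known special cases.

\section{Preparatory lemmas}\label{sec:prep}

Fix $d=2n+\eps\ge1$ with $\eps\in\{0,1\}$. Let $E$ and $O$ be the sets of even and of odd numbers in $\{1,\ldots,d\}$, so that $|E|=n$ and $|O|=n+\eps$. The letters $p,\ell$ always denote elements of $E$, and $q$ denotes an element of $O$.

We compute in the exterior algebra of $\C^d$, with standard basis $e_1,\ldots,e_d$, and write the product as juxtaposition. Vectors anticommute, so a product with a repeated vector is zero. Elements of degree two commute with everything. For vectors $h_1,\ldots,h_d$ we have $h_1\cdots h_d=\det(h_1,\ldots,h_d)\,e_1\cdots e_d$. Integrals are taken coefficientwise. Put
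\[
\gamma(z):=\sum_{m=1}^d z^{m-1}e_m,\qquad
G(y):=\int_{-1}^y\gamma(x)\,dx,\qquad
g:=G(1)=\sum_{q\in O}\frac2q\,e_q .
\]
With $B^+$ the open upper half of the unit disk and $\lambda$ the planar Lebesgue measure, define two elements of degree two by
\[
\alpha:=\int_{-1}^1G(y)\gamma(y)\,dy,\qquad
\beta:=2i\int_{B^+}\gamma(z)\gamma(\bar z)\,d\lambda(z).
\]
They will account for a pair of real roots and a pair of nonreal roots, respectively.

\begin{lemma}\label{lem:real}
If $r=2m+\eps$ with $m\ge0$, then
\[
\int_{-1<x_1<\cdots<x_r<1}\gamma(x_1)\cdots\gamma(x_r)\,dx_1\cdots dx_r=\frac{\alpha^m}{m!}\,g^\eps .
\]
\end{lemma}

\begin{proof}
Set $x_0=-1$ and integrate first over the variables of odd index. This replaces $\gamma(x_{2j-1})$ by $G(x_{2j})-G(x_{2j-2})$ for $1\le j\le m$. If $\eps=1$, it also replaces $\gamma(x_r)$ by $g-G(x_{2m})$. Going from left to right we may delete all the subtracted vectors: the first is $G(-1)=0$, and each later one is already a factor of the product. It remains to integrate
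\[
\big(G(x_2)\gamma(x_2)\big)\cdots\big(G(x_{2m})\gamma(x_{2m})\big)\,g^\eps
\]
over $-1<x_2<x_4<\cdots<x_{2m}<1$. The bracketed factors commute, so the integrand is symmetric. Hence the result is $1/m!$ times the integral over $[-1,1]^m$, and the latter equals $\alpha^mg^\eps$.
\end{proof}

Both $\alpha$ and $\beta$ can be expressed through the vectors
\[
f_{p}:=\sum_{q\in O}\frac{4}{q(q+p)}\,e_q,\qquad
f_{-p}:=\sum_{q\in O}\frac{4}{q(q-p)}\,e_q\qquad(p\in E).
\]

\begin{lemma}\label{lem:forms}
We have $\alpha=\sum_{p\in E}f_pe_p$ and $\beta=-\sum_{p\in E}(f_p+f_{-p})e_p$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum_{j<k}\alpha_{jk}e_je_k$ and $\beta=\sum_{j<k}\beta_{jk}e_je_k$. Using polar coordinates for $\beta$, the coefficients are
\[
\alpha_{jk}=\int_{-1}^1\!\int_{-1}^1\sgn(y-x)\,x^{j-1}y^{k-1}\,dx\,dy,\qquad
\beta_{jk}=4\int_0^1\rho^{j+k-1}\,d\rho\int_0^\pi\sin\big((k-j)\theta\big)\,d\theta .
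\]
These expressions are antisymmetric in $j$ and $k$. Both vanish if $j\equiv k\pmod 2$; for $\alpha_{jk}$ substitute $(x,y)\mapsto(-x,-y)$. For odd $q$ and even $p$ we find
\[
\alpha_{qp}=\int_{-1}^1\frac{2y^q}{q}\,y^{p-1}\,dy=\frac4{q(q+p)},\qquad
\beta_{qp}=\frac8{p^2-q^2}=-\frac4{q(q+p)}-\frac4{q(q-p)} .\qedhere
\]
\end{proof}

The next lemma is the source of the integrality.

\begin{lemma}\label{lem:pf}
There are real numbers $\mu_p,\nu_p,\kappa_p$ $(p\in E)$ such that
\begin{equation}\label{eq:pf}
-f_{-p}=\sum_{\ell\in E}\frac{\mu_p\nu_\ell}{p+\ell}\,f_\ell+\eps\kappa_p\,g
\qquad\text{and}\qquad
\mu_p\nu_p=w_p:=\frac{(d+p)!}{p!\,(p-1)!\,(d-p)!}.
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
R(z):=\frac{\prod_{q\in O}(q-z)}{\prod_{\ell\in E}(\ell+z)} .
\]
Let $\nu_\ell$ be its residue at $z=-\ell$, and let $\mu_p:=-1/R(p)$. The function $R(z)/(p-z)$ is bounded at infinity, and it vanishes there if $\eps=0$. Its partial fraction expansion is therefore
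\[
\frac{R(z)}{p-z}=\frac{R(p)}{p-z}+\sum_{\ell\in E}\frac{\nu_\ell}{(p+\ell)(\ell+z)}+\eps c_p
\]
with a real constant $c_p$. The left side vanishes at each $z=q\in O$. Insert $z=q$, multiply by $4\mu_pe_q/q$ and sum over $q$. This gives the first identity, with $\kappa_p=2\mu_pc_p$. In $\mu_p\nu_p$ the products over $E$ and over $O$ merge:
\[
\mu_p\nu_p
=-\frac{\prod_{\ell}(\ell+p)}{\prod_q(q-p)}\cdot\frac{\prod_q(q+p)}{\prod_{\ell\ne p}(\ell-p)}
=-\frac{\prod_{1\le m\le d}(m+p)}{\prod_{1\le m\le d,\;m\ne p}(m-p)}
=-\frac{(d+p)!/p!}{(-1)^{p-1}(p-1)!\,(d-p)!}.
\]
As $p$ is even, this equals $w_p$.
\end{proof}

\section{A determinant for the volumes}\label{sec:vol}

We first pass from coefficients to roots. The integral below is that of \cite[Theorem~2.1]{AP} in our notation, and we include its proof.

\begin{lemma}\label{lem:jac}
If $d=r+2s$, then
\[
v_d^{(s)}\,e_1\cdots e_d=\frac{\beta^s}{s!}\int_{-1<x_1<\cdots<x_r<1}\gamma(x_1)\cdots\gamma(x_r)\,dx_1\cdots dx_r .
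\]
\end{lemma}

\begin{proof}
Let $\sigma_m$ be the sum of the $m$-th powers of the roots of $X^d+a_1X^{d-1}+\cdots+a_d$. By Newton's identities, $\sigma_m/m+a_m$ is a polynomial in $a_1,\ldots,a_{m-1}$. So we may compute volumes using the coordinates $S:=\sum_{m=1}^d(\sigma_m/m)\,e_m$ instead of $(a_1,\ldots,a_d)$.

Polynomials with a multiple root form a null set. Every other element of $\mathcal{E}_d^{(s)}$ has its roots listed in exactly $s!$ ways as $z_1,\bar z_1,\ldots,z_s,\bar z_s,x_1,\ldots,x_r$ with $z_j=\xi_j+i\eta_j\in B^+$ and $-1<x_1<\cdots<x_r<1$. In these variables
\[
\frac{\partial S}{\partial\eta_j}\,\frac{\partial S}{\partial\xi_j}
=i\big(\gamma(z_j)-\gamma(\bar z_j)\big)\big(\gamma(z_j)+\gamma(\bar z_j)\big)=2i\,\gamma(z_j)\gamma(\bar z_j),
\qquad
\frac{\partial S}{\partial x_k}=\gamma(x_k).
\]
Hence the Jacobian $J$ of $S$ with respect to $(\eta_1,\xi_1,\ldots,\eta_s,\xi_s,x_1,\ldots,x_r)$ satisfies
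\begin{equation}\label{eq:J}
J\,e_1\cdots e_d=\prod_{j=1}^s\big(2i\,\gamma(z_j)\gamma(\bar z_j)\big)\cdot\gamma(x_1)\cdots\gamma(x_r).
\end{equation}
Thus $J$ is $(2i)^s$ times the Vandermonde determinant of the roots. Its factors are $2i(\bar z_j-z_j)=4\eta_j$, the differences $x_k-x_j$ with $j<k$, and further differences that occur in complex conjugate pairs. So $J>0$ when the roots are distinct. Integrating \eqref{eq:J} and dividing by $s!$ proves the lemma.
\end{proof}

In particular $v_d^{(0)}>0$. For vectors $h_2,h_4,\ldots,h_{2n}$ in the span of the $e_q$, $q\in O$, let $[h_2,\ldots,h_{2n}]$ be the determinant of order $n+\eps$ whose rows are their coordinate vectors, followed by that of $g$ if $\eps=1$. Then
\begin{equation}\label{eq:bracket}
(h_2e_2)(h_4e_4)\cdots(h_{2n}e_{2n})\,g^\eps=[h_2,\ldots,h_{2n}]\,e_1\cdots e_d .
\end{equation}
Indeed, both sides are multilinear and alternating in these $n+\eps$ rows, and they agree when the rows are $e_1,e_3,e_5,\ldots$.

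The following result is a generating function version of \cite[Theorem~4.4]{KT}.

\begin{theorem}\label{thm:det}
With $u_p:=(1-t)f_p-tf_{-p}$ we have $F_d(t)=[u_2,u_4,\ldots,u_{2n}]$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:jac} and~\ref{lem:real} and the binomial theorem,
\[
F_d(t)\,e_1\cdots e_d=\sum_{s=0}^n\frac{(t\beta)^s}{s!}\,\frac{\alpha^{n-s}}{(n-s)!}\,g^\eps=\frac{(\alpha+t\beta)^n}{n!}\,g^\eps .
\]
Lemma~\ref{lem:forms} gives $\alpha+t\beta=\sum_{p\in E}u_pe_p$. These $n$ summands commute and each has square zero, so $(\alpha+t\beta)^n/n!$ is their product. Now apply \eqref{eq:bracket}.
\end{proof}

\section{The ratio in the totally complex case}\label{sec:cx}

For the product formul\ae{}, though not for the integrality, we need Cauchy's determinant (see \emph{e.g.}~\cite{Kr}),
\begin{equation}\label{eq:cauchy}
\det\left(\frac1{X_j+Y_k}\right)_{1\le j,k\le n}=\frac{\prod_{j<k}(X_k-X_j)(Y_k-Y_j)}{\prod_{j,k}(X_j+Y_k)} .
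\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{CH}, \cite[Theorem~2.1]{KT}}]\label{thm:cx}
For every $n\ge1$,
\[
\frac{v_{2n}^{(n)}}{v_{2n}^{(0)}}=2^{2n(n-1)}\binom{2n}{n}.
\]
\end{theorem}

\begin{proof}
Take $d=2n$. The coefficients of $t^n$ and $t^0$ in Theorem~\ref{thm:det} are
\[
v_{2n}^{(n)}=\det\left(\frac8{p^2-q^2}\right)_{p\in E,\,q\in O},\qquad
v_{2n}^{(0)}=\det\left(\frac4{q(p+q)}\right)_{p\in E,\,q\in O}.
\]
Apply \eqref{eq:cauchy} to both and divide. Since volumes are nonnegative, we may take absolute values and obtain
\[
\frac{v_{2n}^{(n)}}{v_{2n}^{(0)}}=2^n(2n-1)!!\,\prod_{k=1}^{2n}Q_k,\qquad
Q_k:=\frac{\prod_{1\le j<k,\;k-j\text{ even}}(k+j)}{\prod_{1\le j<k,\;k-j\text{ odd}}(k-j)} .
\]
Let $h=\lfloor k/2\rfloor$. The numerator of $Q_k$ is the product of the even numbers in $(2h,2k-2]$, and the denominator is the product of the odd numbers in $(0,2h)$. Hence $Q_k=2^{k-1}(k-1)!/(2h)!$. This is $2^{k-1}$ for odd $k$ and $2^{k-1}/k$ for even $k$. The ratio is therefore
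\[
2^{n+n(2n-1)}\,\frac{(2n-1)!!}{(2n)!!}=2^{2n^2-2n}\binom{2n}{n}.\qedhere
\]
\end{proof}

\section{The ratios for arbitrary signature}\label{sec:ratio}

We can now prove the main theorem of~\cite{KT}. For $K\subseteq\{1,\ldots,n\}$ we denote by $A_K$ the principal submatrix of $A$ with indices in $K$. Empty determinants equal $1$, and binomial coefficients with negative lower index equal $0$.

\begin{theorem}[{\emph{cf.}~\cite[Theorem~5.1]{KT}}]\label{thm:main}
Let $d\ge1$, $n=\lfloor d/2\rfloor$ and
\[
A=\left(\binom{d+2j}{2j+2k}\binom{2j+2k-1}{2j-1}\right)_{1\le j,k\le n}.
\]
Then
\begin{equation}\label{eq:gf}
\sum_{s=0}^n\frac{v_d^{(s)}}{v_d^{(0)}}\,t^s=\det\big((1-t)I+tA\big).
\end{equation}
In particular, all the ratios $v_d^{(s)}/v_d^{(0)}$ are integers. Explicitly, for $0\le s\le n$,
\begin{equation}\label{eq:explicit}
\frac{v_d^{(s)}}{v_d^{(0)}}=\sum_{K\subseteq\{1,\ldots,n\}}(-1)^{s+|K|}\binom{n-|K|}{s-|K|}\det A_K,
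\end{equation}
where
\begin{equation}\label{eq:minors}
\begin{split}
\det A_K&=\left(\prod_{k\in K}2k\binom{d+2k}{4k}\binom{4k-1}{2k-1}\right)\det\left(\frac1{j+k}\right)_{j,k\in K}\\
&=\left(\prod_{k\in K}\frac12\binom{d+2k}{d-2k,\ 2k,\ 2k}\right)\prod_{\substack{j,k\in K\\ j<k}}\frac{(k-j)^2}{(k+j)^2}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Index rows and columns by $p=2j$ and $\ell=2k$, and let $M=\big(\mu_p\nu_\ell/(p+\ell)\big)$. By Lemma~\ref{lem:pf},
\[
u_p=\sum_{\ell\in E}\big((1-t)I+tM\big)_{p\ell}\,f_\ell+t\eps\kappa_p\,g .
\]
The last term does not affect $[u_2,\ldots,u_{2n}]$: it is zero for $\eps=0$, and for $\eps=1$ it is a multiple of the last row. So Theorem~\ref{thm:det} gives
\[
F_d(t)=\det\big((1-t)I+tM\big)\,[f_2,\ldots,f_{2n}]=\det\big((1-t)I+tM\big)\,F_d(0).
\]

The $(p,\ell)$ entry of $A$ is
\[
\frac{(d+p)!}{(p-1)!}\cdot\frac1{p+\ell}\cdot\frac1{\ell!\,(d-\ell)!}.
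\]
Thus both $A$ and $M$ arise from the matrix $\big(1/(p+\ell)\big)$ by scaling rows and columns. In both cases the factors of row $p$ and column $p$ have product $w_p$. Consequently
\begin{equation}\label{eq:same}
\det M_K=\det A_K=\left(\prod_{k\in K}\frac{w_{2k}}2\right)\det\left(\frac1{j+k}\right)_{j,k\in K}
\end{equation}
for every $K$. Expanding in principal minors, we get
\[
\det\big((1-t)I+tM\big)=\sum_Kt^{|K|}(1-t)^{n-|K|}\det A_K=\det\big((1-t)I+tA\big).
\]
This proves \eqref{eq:gf}, and the coefficient of $t^s$ in the middle expression is \eqref{eq:explicit}. Finally,
\[
\frac{w_{2k}}2=2k\binom{d+2k}{4k}\binom{4k-1}{2k-1}=2k\cdot\frac12\binom{d+2k}{d-2k,\ 2k,\ 2k}.
\]
So \eqref{eq:same} is the first line of \eqref{eq:minors}. The second line follows from \eqref{eq:cauchy}, which evaluates the determinant in \eqref{eq:same} as $\prod_{k\in K}(2k)^{-1}\prod_{j<k}(k-j)^2/(k+j)^2$.
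\end{proof}

For example, $d=4$ gives $A=\left(\begin{smallmatrix}45&5\\280&35\end{smallmatrix}\right)$ and $F_4(t)/F_4(0)=1+78t+96t^2$, in agreement with Theorem~\ref{thm:cx}.

\begin{remark}
For $d=2n$, Theorem~\ref{thm:det} says that $F_d(t)$ is a constant multiple of $\det\big(\frac{1-t}{p+q}+\frac{t}{p-q}\big)$, and we may operate on columns instead of rows. This exchanges $E$ and $O$ in the proof of Lemma~\ref{lem:pf}. Two signs change and cancel, one from $p-q=-(q-p)$ and one from $(-1)^{q-1}=1$. Hence \eqref{eq:gf} also holds with $A$ replaced by $\big(\binom{d+2j-1}{2j+2k-2}\binom{2j+2k-3}{2j-2}\big)_{1\le j,k\le n}$. This yields the alternative formul\ae{} of \cite[Remark~5.2]{KT}.
\end{remark}

Two further known results can be read off from \eqref{eq:gf}.

\begin{corollary}[{\emph{cf.}~\cite{KT,KW}}]
Let $d\ge2$ and let $P_d$ be the Legendre polynomial of degree $d$. Then
\[
\frac{v_d}{v_d^{(0)}}=\det A
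\qquad\text{and}\qquad
\frac{v_d^{(1)}}{v_d^{(0)}}=\tr A-n=\frac{P_d(3)-2d-1}4 .
\]
\end{corollary}

\begin{proof}
Setting $t=1$ in \eqref{eq:gf} gives $\det A$, and the coefficient of $t$ is $\tr A-n$. In the expansion $P_d(1+2x)=\sum_{m=0}^d\binom{d+m}{2m}\binom{2m}{m}x^m$ the coefficient of $x^{2k}$ is twice the $k$-th diagonal entry of $A$. Hence $P_d(3)+P_d(-1)=2+4\tr A$. It remains to note that $P_d(-1)=(-1)^d$ and $4n+2-(-1)^d=2d+1$.
\end{proof}

\end{document}
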